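\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmks}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Embeddings between Fundamental Groups of Curves]{Embeddings between Fundamental Groups of Curves: From Graphs with Ends to the Menger Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be one-dimensional Peano continua, with $Y$ not semilocally simply connected. We show that $\pi_1(X)$ embeds into $\pi_1(Y)$ if and only if there is a $\pi_1$-injective map from the wild set of $X$ to that of $Y$. In particular, $\pi_1(X)$ embeds into the fundamental group of a locally finite graph with ends exactly when the wild set of $X$ contains no circle. We also characterize the $Y$ for which $\pi_1(Y)$ contains the fundamental group of every one-dimensional separable metric space. The Sierpi\'nski gasket is one of them, so its group contains that of the Menger curve. Finally, we show that for continua whose iterated wild sets are locally connected, embeddability of fundamental groups is, up to mutual embeddability, a well-ordering of type $\omega_1+1$.
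\end{abstract}

\maketitle

\section{Introduction}

Up to mutual embeddability, finite connected graphs have only three fundamental groups: the trivial group, $\Z$, and the free group of rank two. Each of these embeds into the next.

Now let $\Gamma$ be an infinite, locally finite, connected graph with end compactification $|\Gamma|$. Diestel and Spr\"ussel \cite{DS} embed $\pi_1(|\Gamma|)$ into a group of infinite words, and Goldbring and Sisto \cite{GS} embed it into a hyperfinite free group, that is, an ultraproduct of finitely generated free groups. The space $|\Gamma|$ is a \emph{Peano curve}, by which we mean a connected, locally connected, compact metrizable space of dimension at most one. Other Peano curves are the Hawaiian Earring, the Sierpi\'nski gasket and carpet, and the Menger curve. The fundamental group of any Peano curve embeds into an inverse limit of free groups \cite{CF}, and hence into a hyperfinite free group. Nevertheless these groups are very different from each other: by a theorem of Eda \cite{Eda10}, they are isomorphic only if the spaces are homotopy equivalent. It is natural to ask which of them are subgroups of which.

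Two examples show what is involved. Attach a shrinking sequence of circles to an arc along a dense set of points. Collapsing the arc gives a map to the Hawaiian Earring, and this map turns out to kill no essential loop. Now attach the same circles to a circle instead of an arc. Eda \cite{Eda02} showed that the resulting fundamental group does not embed into that of the Hawaiian Earring. So what matters is the set of points where small loops accumulate, and the loops that this set itself contains.

Call a point $x\in X$ \emph{wild} if there are arbitrarily small essential loops based at $x$, and let $w(X)$ be the set of wild points. Let $X'$ be the set of points all of whose neighborhoods contain a circle. These sets agree when $X$ is a Peano curve, but their transfinite iterates $w^\alpha(X)\subseteq X^{(\alpha)}$, which were introduced by Brazas and Mitra \cite{BM26}, may differ. A map is \emph{$\pi_1$-injective} if it sends every essential loop to an essential loop. We prove

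\begin{thm}\label{main}
Let $X$ and $Y$ be Peano curves.
\begin{enumerate}
\item Suppose that $w(Y)\neq\emptyset$. Then $\pi_1(X)$ embeds into $\pi_1(Y)$ if and only if there is a $\pi_1$-injective map $w(X)\to w(Y)$.
\item There are Peano curves $E_\alpha$, $\alpha<\omega_1$, independent of $X$ and $Y$, with $E_1$ the Hawaiian Earring, such that
\begin{align*}
\pi_1(X)\text{ embeds into }\pi_1(E_\alpha)&\iff X^{(\alpha)}\text{ contains no circle},\\
\pi_1(E_\alpha)\text{ embeds into }\pi_1(Y)&\iff w^\alpha(Y)\neq\emptyset.
\end{align*}
\item The following are equivalent:
\begin{enumerate}
\item $\pi_1(Y)$ is \emph{universal}: it contains a copy of $\pi_1(Z,z)$ for every pointed separable metric space $(Z,z)$ of dimension at most one;
\item $\pi_1(Y)$ contains a copy of $\pi_1(E_\alpha)$ for every $\alpha<\omega_1$;
\item there is a nonempty $P\subseteq Y$ with $w(P)=P$.
\end{enumerate}
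\end{enumerate}
\end{thm}

Here are three consequences.

\begin{cor}\label{maincor}
\
\begin{enumerate}
\item The fundamental groups of the Sierpi\'nski gasket, the Sierpi\'nski carpet and the Menger curve embed into one another. Each contains the fundamental group of every planar Peano continuum.
\item For a Peano curve $X$, the group $\pi_1(X)$ embeds into some $\pi_1(|\Gamma|)$ if and only if $w(X)$ contains no circle. In that case it embeds into every $\pi_1(|\Gamma|)$ that is not free.
\item Consider the Peano curves $X$ for which every $X^{(\alpha)}$ is locally connected. Up to mutual embeddability, their fundamental groups are well-ordered by embeddability, with order type $\omega_1+1$.
\end{enumerate}
\end{cor}

The obstructions in parts (1) and (2) of Theorem \ref{main} come from earlier work. Eda \cite{Eda10} proved that homomorphisms between these groups are induced by continuous maps, and $\pi_1$-injective maps respect iterated wild sets \cite{BM26}. The necessity in Corollary \ref{maincor}(2) goes back to \cite{Eda02}. What is new here is that there are no other obstructions, and this requires constructing embeddings.

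We construct them by repeatedly perturbing a map, each time making it run around tiny new loops near a separating set. It is easy to arrange that the limit map remembers every inserted loop. The difficulty is to show that countably many insertions detect all of the uncountably many essential loops. As in \cite{GS}, we lift a null-homotopic loop to the universal covering tree of an approximating graph. This allows us to cut any loop in the kernel into two smaller ones, and a maximal family of such cuts produces a null-homotopy. In Section \ref{appl} we also apply the construction to boundaries of hyperbolic groups and to asymptotic cones.

The reader should not expect a single ordinal to decide embeddability for all Peano curves. Without the hypothesis of Corollary \ref{maincor}(3) the order is not linear (Remarks \ref{rmks}). In that generality, Theorem \ref{main}(1) reduces the problem to one about wild sets but does not list the classes.

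\section{Preliminaries on Wild Sets}

All maps are continuous and dimension means covering dimension. A \emph{curve} is a compact metric space of dimension at most one; it need not be connected. A \emph{circle} is a homeomorphic copy of $S^1$. A loop is \emph{null} if it is null-homotopic, and \emph{essential} otherwise. We use the following standard results; see \cite{CC06,CF,EK} for (1)--(3) and \cite{Eng,Kur} for (4) and (5).

\begin{fact}\label{basic}
Let $Z$ be a metric space of dimension at most one.
\begin{enumerate}
\item A null loop in $Z$ is null in its own image. Hence inclusions of subspaces are $\pi_1$-injective.
\item $Z$ has an essential loop if and only if it contains a circle.
\item If $Z$ is compact and connected, then it is the inverse limit of a sequence of finite connected graphs $\Delta_k$. If $r_k:Z\to\Delta_k$ are the projections, then a loop $\gamma$ is null if and only if every $r_k\gamma$ is null.
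\item Every map from a closed subset of $Z$ to a finite connected graph extends to $Z$.
\item If $Z$ is separable, then it has a countable base of open sets whose boundaries have dimension at most zero, and it embeds into the Menger curve.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{Eda10}}]\label{eda}
If $X$ and $Y$ are Peano curves, then every homomorphism $\pi_1(X)\to\pi_1(Y)$ is induced by a map $X\to Y$, up to a change of basepoint along a path.
\end{fact}

\begin{fact}[\cite{CM}]\label{arcs}
A Peano curve without wild points is homotopy equivalent to a finite graph. Every other Peano curve is homotopy equivalent to an \emph{arc-reduced} Peano curve $Z$, meaning that the components of $Z\setminus w(Z)$ are open arcs with endpoints in $w(Z)$, and that for each $\epsilon>0$ only finitely many of them have diameter greater than $\epsilon$.
\end{fact}

\begin{df}
For a metric space $Z$ of dimension at most one, set $w^0(Z)=Z^{(0)}=Z$,
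$$w^{\alpha+1}(Z)=w(w^\alpha(Z)),\qquad Z^{(\alpha+1)}=(Z^{(\alpha)})',$$
and take intersections at limit ordinals. Let $w^\infty(Z)$ be the intersection of all the $w^\alpha(Z)$.
\end{df}

The sets $Z^{(\alpha)}$ are closed, while the $w^\alpha(Z)$ need not be. Both operations are monotone by Fact \ref{basic}(1), so $w^\infty(Z)$ is the largest $P\subseteq Z$ with $w(P)=P$. We have $w(Z)\subseteq Z'$, with equality if $Z$ is locally path connected.

\begin{lemma}[see \cite{BM26}]\label{obstr}
If $X$ and $Y$ are Peano curves and $\pi_1(X)$ embeds into $\pi_1(Y)$, then for every $\alpha$ there are $\pi_1$-injective maps $w^\alpha(X)\to w^\alpha(Y)$ and $X^{(\alpha)}\to Y^{(\alpha)}$.
\end{lemma}

\begin{proof}
By Fact \ref{eda} there is a $\pi_1$-injective map $f:X\to Y$. Its restrictions to subspaces are $\pi_1$-injective, so they send small essential loops to small essential loops. By induction, $f(w^\alpha(X))\subseteq w^\alpha(Y)$ and $f(X^{(\alpha)})\subseteq Y^{(\alpha)}$.
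\end{proof}

\section{Embedding $\pi_1(X)$ into $\pi_1(Y)$}\label{emb}

\subsection{A criterion for injectivity}

In this subsection, $X$ and $Y$ are metric spaces of dimension at most one. The first lemma uses the classical rank argument by which $\pi_1(Y)$ is shown to be locally free.

\begin{lemma}\label{stable}
Let $\Lambda$ be a finite connected graph and let $g:\Lambda\to Y$ be $\pi_1$-injective. Then there is $\epsilon>0$ with the following properties.
\begin{enumerate}
\item Suppose that $p:X\to\Lambda$ and $f:X\to Y$ satisfy $d(f,gp)\leq\epsilon$. If $\gamma$ is a loop in $X$ and $f\gamma$ is null, then $p\gamma$ is null.
\item If $v\in\Lambda$ and $c$ is an essential loop at $g(v)$ of diameter at most $\epsilon$, then $g\vee c:\Lambda\vee_v S^1\to Y$ is $\pi_1$-injective.
\end{enumerate}
Moreover, a uniform limit of null loops in $Y$ is null.
\end{lemma}

\begin{proof}
First let $g$ be any map from a finite connected graph to $Y$, let $K$ be its image, and let $H\leq\pi_1(K)\leq\pi_1(Y)$ be the image of $g_*$. Apply Fact \ref{basic}(3) to $K$. The images $H_k$ of $H$ in $\pi_1(\Delta_k)$ are free groups of bounded rank, and $H_{k+1}$ maps onto $H_k$. So the ranks are eventually constant. Since finitely generated free groups are Hopfian, the maps $H_{k+1}\to H_k$ are eventually isomorphisms. Thus $H\to H_k$ is an isomorphism for large $k$. In particular $H$ is free, and by Fact \ref{basic}(4) there is a map $r$ from $Y$ to a finite graph $\Delta$ that is injective on $H$.

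Make $\Delta$ simplicial, with edges of length one. Choose $\epsilon$ so that $y\in K$ and $d(y,y')\leq\epsilon$ imply $d(r(y),r(y'))<1$. In (1), the loop $rf\gamma$ is then homotopic to $rgp\gamma$, and $rg$ is $\pi_1$-injective, so $p\gamma$ is null.

For (2), let $m$ be the rank of $\pi_1(\Lambda)$. The image $H^+$ of $(g\vee c)_*$ is free, by the first paragraph, and is generated by $m+1$ elements. The loop $rc$ is null, so $r_*$ maps $H^+$ onto a free group of rank $m$ with nontrivial kernel. By the Hopf property, $H^+$ has rank $m+1$ and $(g\vee c)_*$ is injective.

Finally, an essential loop $S^1\to Y$ is $\pi_1$-injective, as $H$ is free. By (1) with $p$ the identity of $S^1$, all nearby loops are essential.
\end{proof}

Two distinct points $s,t\in S^1$ divide $S^1$ into two arcs. If $\gamma$ is a loop with $\gamma(s)=\gamma(t)$, we call its restrictions to these arcs the \emph{halves of $\gamma$ at $s,t$}. They are again loops.

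\begin{lemma}\label{tree}
Let $\sigma$ be a null loop in a finite connected graph $\Lambda$, and let $\kappa:\Lambda\to\R/\Z$. Suppose that $\kappa\sigma(z_0)=\kappa\sigma(z_1)=0$ and that $\kappa\sigma$ has degree $\pm1$ on an arc from $z_0$ to $z_1$. Then there are $s,t\in S^1$, separating $z_0$ from $z_1$, such that $\sigma(s)=\sigma(t)$, $\kappa\sigma(s)=1/2$, and both halves of $\sigma$ at $s,t$ are null.
\end{lemma}

\begin{proof}
Lift $\sigma$ to a loop $\tilde\sigma$ in the universal covering tree $T$, and lift $\kappa$ to $\tilde\kappa:T\to\R$. The values of $\tilde\kappa$ at $\tilde\sigma(z_0)$ and $\tilde\sigma(z_1)$ are consecutive integers. So the geodesic between these two points contains a point where $\tilde\kappa$ lies in $\Z+1/2$. Both arcs of $\tilde\sigma$ between $z_0$ and $z_1$ pass through that point, say at times $s$ and $t$.
\end{proof}

The proof of the next proposition fills a disk along a family of chords. Fillings of this kind are familiar from the study of one-dimensional and planar sets; compare \cite{CC06,CCZ}.

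\begin{prop}\label{crit}
Let $f:X\to Y$ be a map. Suppose that for every essential loop $\gamma$ in $X$ with $f\gamma$ null, there are $s,t$ with $\gamma(s)=\gamma(t)$ such that both halves of $\gamma$ at $s,t$ are nonconstant and both halves of $f\gamma$ at $s,t$ are null. Then $f$ is $\pi_1$-injective.
\end{prop}

\begin{proof}
Let $\gamma$ be a loop with $f\gamma$ null. We extend $\gamma$ to the closed unit disk $\mathbb D$.

{\bf The chords.} Apply Fact \ref{basic}(3) to the image of $f\gamma$, and lift each $r_kf\gamma$ to a loop $\tilde\gamma_k$ in the universal cover of $\Delta_k$. Call a chord $st$ of $\mathbb D$ \emph{admissible} if $\gamma(s)=\gamma(t)$ and $\tilde\gamma_k(s)=\tilde\gamma_k(t)$ for all $k$. Take a maximal family $\mathcal L$ of admissible chords no two of which meet in the open disk, and let $L$ be the union of $S^1$ and these chords. A limit of chords in $\mathcal L$ is either a point of $S^1$ or an admissible chord crossing no member of $\mathcal L$, and such a chord belongs to $\mathcal L$ by maximality. Hence $L$ is closed, and $\gamma$ extends to a map $F:L\to X$ that is constant on each chord. Each $\tilde\gamma_k$ extends in the same way to a lift of $r_kfF$.

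{\bf Filling the gaps.} Let $U$ be a component of $\mathbb D\setminus L$. Each chord in $\mathcal L$ has $U$ on one side, and $\overline U$ is the intersection of the corresponding closed sides. Since the chords do not cross, $\overline U$ is the convex hull of a subset of $S^1$, and $\partial U$ is a circle consisting of points of $S^1$ and whole chords of $\mathcal L$. The loop $fF|_{\partial U}$ is null, because each $r_kfF|_{\partial U}$ lifts to a loop.

Suppose that $F|_{\partial U}$ is essential. The hypothesis gives $s,t\in\partial U$ at which $F$ and all the $\tilde\gamma_k$ agree, with $F$ nonconstant on both arcs of $\partial U$ between them. In particular, $s$ and $t$ do not lie on a common chord of $\partial U$. We may therefore slide them along chords until they lie on $S^1$, keeping all these properties. Then $st$ is an admissible chord whose interior lies in $U$, contradicting maximality. So $F|_{\partial U}$ is null, and by Fact \ref{basic}(1) we can extend $F$ over $\overline U$ with $F(\overline U)=F(\partial U)$.

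{\bf Continuity.} It suffices to consider $z_n\to z\in L$, where $z_n\in U_n$ and the components $U_n$ are distinct. We may assume that the $\overline{U_n}$ converge in the Hausdorff metric to a set $M$, which contains $z$. Their areas tend to zero, so $M$ is a chord or a point of $S^1$, and the $\partial U_n$ also converge to $M$. Thus $M\subseteq L$. If $M$ is a chord, then it crosses no member of $\mathcal L$ and its midpoint lies on one, so $M\in\mathcal L$. In either case $F$ is constant on $M$. Since $F(z_n)\in F(\partial U_n)$ and $F|_L$ is uniformly continuous, $F(z_n)\to F(z)$.
\end{proof}

\subsection{The Main Construction}

\begin{thm}\label{constr}
Let $X$ be a curve and let $Y$ be a complete metric space of dimension at most one. There is a $\pi_1$-injective map $X\to Y$ in each of the following cases.
\begin{enumerate}
\item[(a)] For some $\alpha<\omega_1$ and some finite connected graph $\Lambda_0$, there are $\pi_1$-injective maps $X^{(\alpha)}\to\Lambda_0$ and $\Lambda_0\to w^\alpha(Y)$.
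\item[(b)] $w^\infty(Y)\neq\emptyset$.
\end{enumerate}
\end{thm}

Taking $\Lambda_0$ to be a point gives the case we use most often.

\begin{cor}\label{rank}
Let $X$ and $Y$ be as above and $\alpha<\omega_1$. If $X^{(\alpha)}$ contains no circle and $w^\alpha(Y)\neq\emptyset$, then there is a $\pi_1$-injective map $X\to Y$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{constr}]
We treat (a) and indicate the changes for (b) at the end. Write $X_\beta=X^{(\beta)}$ and $Y_\beta=w^\beta(Y)$.

{\bf Chambers and walls.} Let $\beta<\alpha$. Every point of the locally compact space $X_\beta\setminus X_{\beta+1}$ has a neighborhood in $X_\beta$ containing no circle. By Fact \ref{basic}(5), this space has a countable, locally finite cover by compact sets $C$ with the following properties, where interiors and boundaries are taken in $X_\beta$: the interiors still cover, each $C$ contains no circle, and $\dim\partial C\leq 0$. We call these sets the \emph{chambers of level $\beta$}. Let $W_\beta$ be the union of their boundaries. It is closed in $X_\beta\setminus X_{\beta+1}$ and has dimension at most zero.

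{\bf Models.} Let $\Lambda$ be a finite connected simplicial graph, let $p:X\to\Lambda$ be a map, and let $g:\Lambda\to Y$ be $\pi_1$-injective. The \emph{shadow} of $x\in X$ is the image under $g$ of the smallest closed simplex containing $p(x)$. We call $(\Lambda,p,g)$ a \emph{model} if
\begin{itemize}
\item[$(*)$] for all $\beta<\alpha$, points of $X_\beta$ have shadows in $Y_\beta$, and points of $W_\beta$ have shadows in $Y_{\beta+1}$.
\end{itemize}
Extend the given map $X_\alpha\to\Lambda_0$ to $p_0:X\to\Lambda_0$, and let $g_0:\Lambda_0\to Y_\alpha$ be the other given map. After subdivision, $(\Lambda_0,p_0,g_0)$ is a model.

{\bf Inserting loops.} Given a model $(\Lambda,p,g)$, a chamber $C$ of level $\beta$, and $\delta>0$, we build a new model.

Subdivide $\Lambda$ so that the images of its edges under $g$ have diameter less than $\delta$. This only shrinks shadows. Partition $\partial C$ into finitely many nonempty compact sets $D_j$ of diameter less than $\delta$, so that $p(D_j)$ lies in the open star of a vertex $v_j$. By $(*)$ we have $g(v_j)\in Y_{\beta+1}$. Choose sets $N_j\supseteq D_j$, open in $X$ and of diameter less than $\delta$, whose closures are pairwise disjoint, miss $X_{\beta+1}$, and are mapped by $p$ into the open stars of the respective $v_j$. Using Urysohn functions, slide $p(x)$ along its edge towards $v_j$ for $x$ near $\overline{N_j}$. We obtain a map $\bar p$ that equals $v_j$ on $\overline{N_j}$, and such that $\bar p(x)$ always lies in the smallest closed simplex containing $p(x)$.

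The set $W_\beta\cap\overline{N_j}$ is compact and zero-dimensional, so it has a clopen subset lying between $D_j$ and $N_j$. Hence there is $\varphi_j:X_\beta\to[0,1]$ that equals $1$ on $D_j$, vanishes outside $N_j$, and takes only the values $0$ and $1$ on $W_\beta$. Set
$$q_j=\varphi_j \bmod 1\ \text{ on }C,\qquad q_j=0\ \text{ on }(X_\beta\setminus C)\cup(X\setminus N_j).$$
Since $\varphi_j$ is integer-valued on $\partial C$, this defines a map from the closed set $X_\beta\cup(X\setminus N_j)$ to $\R/\Z$. Extend it to $q_j:X\to\R/\Z$ by Fact \ref{basic}(4). Note that $q_j$ vanishes on $W_\beta\cup X_{\beta+1}$.

Let $\Lambda^+$ be obtained from $\Lambda$ by attaching, for each $j$, a triangulated copy $S_j$ of $\R/\Z$, with $0$ glued to $v_j$. Let $p^+$ equal $q_j$, with values in $S_j$, on $\overline{N_j}$, and let it equal $\bar p$ elsewhere. Since $g(v_j)\in w(Y_\beta)$, there are arbitrarily small essential loops in $Y_\beta$ based at $g(v_j)$. Applying Lemma \ref{stable}(2) once for each $j$, we extend $g$ to a $\pi_1$-injective map $g^+:\Lambda^+\to Y$ with $g^+(S_j)\subseteq Y_\beta$ and $\diam g^+(S_j)<\delta$.

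We check $(*)$. If $p^+(x)\in\Lambda$, the shadow of $x$ has not grown. Otherwise the new shadow lies in $Y_\beta$, and $x\notin W_\beta\cup X_{\beta+1}$. In that case $x\in X_\xi$ implies $\xi\leq\beta$, and $x\in W_\xi$ implies $\xi+1\leq\beta$. So $(\Lambda^+,p^+,g^+)$ is a model.

Let $\kappa:\Lambda^+\to\R/\Z$ send $\Lambda$ to $0$ and be the identity on each $S_j$. Let $u:X_\beta\to[0,1]$ equal $\sum_j\varphi_j$ on $C$ and $1$ outside $C$; it is continuous because $\sum_j\varphi_j=1$ on $\partial C$. The construction gives:
\begin{enumerate}
\item[(i)] $d(g^+p^+,gp)\leq 2\delta$;
\item[(ii)] $\kappa p^+=u\bmod 1$ on $X_\beta$, and $u(x)=0$ if $x\in C$ and $d(x,\partial C)\geq\delta$;
\item[(iii)] if $p^+(x)=p^+(x')$ and $\kappa p^+(x)\neq0$, then $d(x,x')<\delta$ and $d(x,\partial C)<\delta$.
\end{enumerate}

{\bf The limit map.} There are countably many chambers. If there are none, then $X=X_\alpha$ and $g_0p_0$ is the required map. Otherwise list them as $C_1,C_2,\ldots$, each occurring infinitely often. Obtain $(\Lambda_n,p_n,g_n)$ and $\kappa_n$ from $(\Lambda_{n-1},p_{n-1},g_{n-1})$ by the preceding step, applied to $C_n$ and a number $\delta_n$. Let $\epsilon_n$ be given by Lemma \ref{stable} for $g_n$, and choose the $\delta_n$ so that $\sum_{m>n}2\delta_m\leq\epsilon_n$ for all $n\geq0$. By (i), the maps $f_n=g_np_n$ converge uniformly to a map $f$ with $d(f,f_n)\leq\epsilon_n$.

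{\bf Proof of injectivity.} We verify the hypothesis of Proposition \ref{crit}. Let $\gamma$ be essential with $f\gamma$ null. By Lemma \ref{stable}(1), every $p_n\gamma$ is null. There is a largest $\beta\leq\alpha$ such that $\gamma$ lies in $X_\beta$, and $\beta<\alpha$ because $p_0$ is $\pi_1$-injective on $X_\alpha$. So some $\gamma(z_0)$ lies in the interior of a chamber $C$ of level $\beta$. As $C$ contains no circle, some $\gamma(z_1)$ lies outside $C$.

Consider the large $n$ with $C_n=C$. By (ii), Lemma \ref{tree} applies to $p_n\gamma$, $\kappa_n$, $z_0$ and $z_1$, and gives points $s_n,t_n$. Pass to a subsequence along which $s_n\to s$ and $t_n\to t$. By (iii), $\gamma(s)=\gamma(t)\in\partial C$. This point differs from $\gamma(z_0)$ and $\gamma(z_1)$. Hence $s,t$ separate $z_0$ from $z_1$, and both halves of $\gamma$ at $s,t$ are nonconstant. The halves of $f_n\gamma$ at $s_n,t_n$ are null. After linear reparameterization they converge uniformly to the halves of $f\gamma$ at $s,t$, which are therefore null. This proves (a).

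{\bf Case (b).} Let $P=w^\infty(Y)$. As chambers take the closures of the members of a base of $X$ as in Fact \ref{basic}(5). Replace $(*)$ by the condition $g(\Lambda)\subseteq P$, and start with $\Lambda_0$ a point. In the insertion step, read $X$ for $X_\beta$, $\emptyset$ for $X_{\beta+1}$, $\partial C$ for $W_\beta$, and $P$ for both $Y_\beta$ and $Y_{\beta+1}$. This is legitimate because $w(P)=P$. In the last step, an essential loop is nonconstant, so it meets both the interior and the complement of some chamber. The rest of the proof is unchanged.
\end{proof}

\subsection{A variation on the construction}

We now start from a given map between wild sets. It need not factor through a graph, so Lemma \ref{stable}(2) is no longer available. Instead we make room for each new loop by folding a small arc of $Y$, using the following computation.

\begin{lemma}\label{algebra}
Let $G$ be a free group and $a,b\in G\setminus\{1\}$. The homomorphism $G*\langle t\rangle*\langle s\rangle\to G*\langle t\rangle$ that is the identity on $G$ and satisfies
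$$t\mapsto tbt^{-1}at,\qquad s\mapsto tb^2t^{-1}atb^{-3}t^{-1}$$
is injective.
\end{lemma}

\begin{proof}
The images of $t,s,s^{-1},t^{-1}$ begin with $tbt^{-1}$, $tb^2t^{-1}$, $tb^3t^{-1}$ and $t^{-1}$, respectively. Substitute these images into a reduced word. Each junction has the form $A^{-1}gB$, where $A,B$ are among the four images, $g\in G$, and either $g\neq1$ or $A\neq B$. Cancellation occurs only if $g=1$ and both $A$ and $B$ begin with $t$. Then exactly one pair $t^{-1}t$ cancels, leaving $tb^{j-i}t^{-1}$ with $i\neq j$. Each image contains at least three letters $t^{\pm1}$, so at least one of them survives.
\end{proof}

\begin{thm}\label{wildsets}
Let $X$ and $Y$ be Peano curves with $w(Y)\neq\emptyset$. If there is a $\pi_1$-injective map $h:w(X)\to w(Y)$, then there is a $\pi_1$-injective map $X\to Y$.
\end{thm}

\begin{proof}
If $w(X)=\emptyset$, apply Corollary \ref{rank} with $\alpha=1$. Otherwise, by Fact \ref{arcs} and Lemma \ref{obstr}, we may assume that $X$ and $Y$ are arc-reduced. If $w(Y)$ contains a nonempty open subset $P$ of $Y$, then $w(P)=P$ and Theorem \ref{constr}(b) applies. So assume that the arcs of $Y\setminus w(Y)$ are dense in $Y$. An open set meeting only finitely many of them lies in a finite graph and contains no wild point. Hence every neighborhood of a wild point of $Y$ contains the closure of one of the arcs. Fix $r_k:Y\to\Delta_k$ as in Fact \ref{basic}(3).

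Let $I_1,I_2,\ldots$ be the arcs of $X\setminus w(X)$; if there are none, we are done. Choose a closed subarc $J_i\subseteq I_i$ and an interior point $x_i$ of $J_i$. Since $Y$ is uniformly locally path connected, $h$ extends to a map $f_0:X\to Y$ that is constant on each $J_i$, with value $y_i\in w(Y)$. Choose pairwise disjoint closed arcs $K_1,K_2,\ldots$, each in the interior of some $J_i$, so that for every $i$ those lying in $J_i$ form an infinite sequence converging to $x_i$.

{\bf Inserting a loop.} Let $K_n\subseteq J_i$, and suppose that $f_{n-1}:X\to Y$ has the constant value $y_i$ on $K_n$. Let $B$ be the ball of radius $\delta_n$ about $y_i$. Choose an arc of $Y\setminus w(Y)$ very close to $y_i$, and a closed subarc $e$ of it, running from $v$ to $v'$. Let $\lambda$ be a path in $B$ from $y_i$ to $v$. The endpoints of the arc containing $e$ are wild. So there are essential loops $a$ at $v$ and $b$ at $v'$ that lie in $B$ and avoid the interior of $e$.

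Attach a new circle $S$ to $Y$ at $v$. Let $f_n^+:X\to Y\vee S$ agree with $f_{n-1}$ outside $K_n$ and trace the path $\lambda S\lambda^{-1}$ on $K_n$. Let $\theta:Y\vee S\to Y$ be the identity outside $e\cup S$, and let it map $e$ and $S$ along the paths
$$e\,b\,e^{-1}a\,e\qquad\text{and}\qquad e\,b^2e^{-1}a\,e\,b^{-3}e^{-1},$$
respectively. Set $f_n=\theta f_n^+$. Then $d(f_n,f_{n-1})\leq2\delta_n$. Since $\theta$ fixes $w(Y)$, we still have $f_n=f_0$ on $K_m$ for $m>n$, so the construction can continue.

{\bf Detecting the loop.} Choose $k=k_n\geq n$ so that $r_ka$ and $r_kb$ are essential. Let $\Lambda$ be $\Delta_k$ with a new edge from $r_k(v)$ to $r_k(v')$. Let $R_n:Y\to\Lambda$ run along this edge on $e$ and equal $r_k$ elsewhere. Extend $R_n$ by the identity on $S$ to $R_n^+:Y\vee S\to\Lambda\vee S$, and set $p_n=R_n^+f_n^+$.

We have $R_n\theta=\bar\theta R_n^+$, where $\bar\theta:\Lambda\vee S\to\Lambda$ is the identity on $\Delta_k$ and is given on the new edge and on $S$ by the same formulas as $\theta$. Close up the new edge by a path in $\Delta_k$ to get a loop $t$, and use the same path to move the basepoint of $r_kb$ to $r_k(v)$. Then $\bar\theta_*$ is the homomorphism of Lemma \ref{algebra}, with $G=\pi_1(\Delta_k)$. So $R_nf_n=\bar\theta p_n$, where $\bar\theta$ is $\pi_1$-injective.

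Choose the $\delta_n$ to decrease so fast that the $f_n$ converge uniformly to a map $f$, with $R_nf$ homotopic to $R_nf_n$ for every $n$. Then $f$ extends $h$, and if $f\gamma$ is null then so is every $p_n\gamma$.

{\bf Proof of injectivity.} Let $\gamma$ be essential with $f\gamma$ null. Suppose that no subpath of $\gamma$ inside an arc $I_i$ joins the two ends of $J_i$. Then every excursion of $\gamma$ into an arc returns to the end at which it entered. The diameters of the excursions tend to zero, so we can contract them all at once. This gives an essential loop in $w(X)$ whose image under $h$ is null, which is impossible.

So there are $i$ and an arc of $S^1$, from $z_0$ to $z_1$, on which $\gamma$ stays in $I_i$ and joins the two ends of $J_i$. For each $n$ with $K_n\subseteq J_i$, apply Lemma \ref{tree} to $p_n\gamma$ and the map $\Lambda\vee S\to S=\R/\Z$ collapsing $\Lambda$. We get $s_n,t_n$ with $\gamma(s_n),\gamma(t_n)\in K_n$. Along a subsequence, $s_n\to s$ and $t_n\to t$, and $\gamma(s)=\gamma(t)=x_i$. This point differs from $\gamma(z_0)$ and $\gamma(z_1)$, so $s,t$ separate $z_0$ from $z_1$ and both halves of $\gamma$ at $s,t$ are nonconstant.

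Let $f_n^-:X\to Y$ be $f_n^+$ followed by the collapse of $S$. Then $f_n^-\to f$ uniformly. For $m\leq n$, the map $r_m$ factors through $R_n$, so $r_mf_n^-$ factors through $p_n$. Hence the halves of $r_mf_n^-\gamma$ at $s_n,t_n$ are null. Letting $n\to\infty$, the halves of $r_mf\gamma$ at $s,t$ are null for every $m$, and therefore so are those of $f\gamma$. Proposition \ref{crit} completes the proof.
\end{proof}

Theorem \ref{wildsets} and Lemma \ref{obstr} together prove Theorem \ref{main}(1).

\section{Connection to the wild ranks of \cite{BM26}}

\subsection{The spaces $E_\alpha$}

We use a variant of the shrinking attachments of \cite{BM26}. We define by recursion a pointed Peano curve $(E_\alpha,o)$, together with a \emph{level} for each of its points. The level of $o$ is $\alpha$, and $E_0=\{o\}$.

For $0<\alpha<\omega_1$, fix ordinals $\beta_1\leq\beta_2\leq\cdots$ with $\sup_n(\beta_n+1)=\alpha$. Start with a Hawaiian Earring with circles $A_1,A_2,\ldots$ and wedge point $o$, and give the points of $A_n\setminus\{o\}$ level $\beta_n$. At each point of a countable dense subset of $A_n\setminus\{o\}$, attach a copy of $E_{\beta_n}$ by its basepoint, keeping the levels in that copy. Scale the copies so that, for each $\epsilon>0$, only finitely many of them have diameter greater than $\epsilon$. The result is a Peano continuum, and it is one-dimensional by the countable sum theorem. Note that $E_1$ is the Hawaiian Earring.

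\begin{lemma}\label{levels}
For $\xi\leq\alpha$, both $w^\xi(E_\alpha)$ and $E_\alpha^{(\xi)}$ equal the set $L_\xi$ of points of level at least $\xi$, and this set is a Peano curve. In particular, $w^\alpha(E_\alpha)=E_\alpha^{(\alpha)}=\{o\}$.
\end{lemma}

\begin{proof}
The set $L_\xi$ consists of $o$, the circles $A_n$ with $\beta_n\geq\xi$, and the corresponding subsets of the copies attached to those circles. So it is a Peano curve, by induction on $\alpha$. It remains to show that $w(L_\xi)=L_{\xi+1}$ for $\xi<\alpha$.

A point of level $\xi$ lies on a circle to which copies of $E_\xi$ were attached. These copies meet $L_\xi$ only in their basepoints, so the point has a neighborhood in $L_\xi$ that is an arc. A point of level $\beta>\xi$ is either $o$ or a limit of basepoints of copies of $E_\beta$. The basepoint of $E_\beta$ lies on arbitrarily small circles of level at least $\xi$. So such a point is wild in $L_\xi$.
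\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
In view of Lemma \ref{levels}, the two conditions are necessary by Lemma \ref{obstr} and sufficient by Corollary \ref{rank}.
\end{proof}

\subsection{Universal fundamental groups}

The sets $w^\alpha(Y)$ need not be closed, so compactness does not show that their intersection is nonempty. We use a boundedness theorem instead.

\begin{prop}\label{bounded}
If $Y$ is a curve and $w^\alpha(Y)\neq\emptyset$ for all $\alpha<\omega_1$, then $w^\infty(Y)\neq\emptyset$.
\end{prop}

\begin{proof}
Consider the Polish space of pairs $(n,\sigma)$, where $n\geq1$ and $\sigma$ is a path in $Y$. Write $(n+1,\sigma')\prec(n,\sigma)$ if $\sigma$ can be cut into consecutive subpaths $\tau_1,\ldots,\tau_k$, and there are essential loops $c_i$ at the endpoints of the $\tau_i$, such that all $\tau_i$ and $c_i$ have diameter less than $1/n$ and $\sigma'=\tau_1c_1\cdots\tau_kc_k$. Here the $2k$ pieces are given equal time. The essential loops form an open set by Lemma \ref{stable}, so $\prec$ is analytic.

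Suppose that $\prec$ is well-founded. We claim that $(n,\sigma)$ has rank at least $\alpha$ whenever $\sigma$ lies in $w^\alpha(Y)$. Indeed, for any $\beta<\alpha$ we can choose all the $c_i$ in $w^\beta(Y)$, and the claim follows by induction. Applying it to constant paths, we see that $\prec$ has uncountable rank. This contradicts the theorem that analytic well-founded relations have countable rank \cite[Theorem 31.1]{Kec}.

So there is an infinite descending sequence $(n,\sigma_n)$, $n\geq n_0$. The images of the $\sigma_n$ increase; let $P$ be their union. If $y\in P$ and $n$ is large, then $y$ lies on a piece $\tau_i$ of $\sigma_n$. Following $\tau_i$ to its end, going around $c_i$ and returning gives an essential loop in $P$ at $y$ of diameter less than $2/n$. Hence $w(P)=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Clearly (a) implies (b). By part (2) and Proposition \ref{bounded}, (b) implies (c). If (c) holds, Theorem \ref{constr}(b) gives a $\pi_1$-injective map from the Menger curve to $Y$, and (a) follows from parts (1) and (5) of Fact \ref{basic}.
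\end{proof}

\section{Applications}\label{appl}

\subsection{Classical curves and graphs with ends}

\begin{proof}[Proof of Corollary \ref{maincor}(1) and (2)]
Every point of the gasket, of the carpet and of the Menger curve is wild, so their groups are universal. Cannon and Conner \cite{CC07} proved that the fundamental group of a planar Peano continuum embeds into that of a one-dimensional planar Peano continuum. This gives (1).

The wild points of $|\Gamma|$ are ends, and the space of ends is totally disconnected. By Lemma \ref{obstr}, if $\pi_1(X)$ embeds into $\pi_1(|\Gamma|)$ then $w(X)$ contains no circle. Conversely, suppose that $\pi_1(|\Gamma|)$ is not free, as is the case for the one-way infinite ladder \cite{DS}. Then $|\Gamma|$ has a wild point by Fact \ref{arcs}, and Corollary \ref{rank} applies with $\alpha=1$.
\end{proof}

In particular, all the non-free groups $\pi_1(|\Gamma|)$ embed into one another.

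\subsection{The well-ordering}

Let $X$ be a Peano curve for which every $X^{(\alpha)}$ is locally connected. By induction, $w^\alpha(X)=X^{(\alpha)}$ for all $\alpha$. This decreasing sequence of compact sets stabilizes at a countable ordinal. If it stabilizes at a nonempty set, we say that $X$ has \emph{height} $\infty$.

Otherwise, by compactness, there is a last nonempty term $X^{(\alpha)}$. It has finitely many components, each homotopy equivalent to a finite graph by Fact \ref{arcs}. Let $k$ be the largest rank of their fundamental groups, replaced by $2$ if it exceeds $2$. We then say that $X$ has \emph{height} $(\alpha,k)$. Order the heights lexicographically, with $\infty$ last. Their order type is $\omega_1+1$, so the following implies Corollary \ref{maincor}(3).

\begin{prop}
For such curves $X$ and $Y$, the group $\pi_1(X)$ embeds into $\pi_1(Y)$ if and only if the height of $X$ is at most that of $Y$. Every height occurs.
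\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{obstr}. If $Y$ has height $\infty$, then $\pi_1(Y)$ is universal. So suppose that the heights are $(\alpha,k)\leq(\alpha',k')$. If $\alpha<\alpha'$, apply Corollary \ref{rank} with the ordinal $\alpha+1$. If $\alpha=\alpha'$, apply Theorem \ref{constr}(a) with $\Lambda_0$ a wedge of $k$ circles.

The gasket has height $\infty$, and $E_\alpha$ has height $(\alpha,0)$. For $k=1,2$, attach a shrinking sequence of copies of $E_\alpha$ to a wedge of $k$ circles along a dense set. As in Lemma \ref{levels}, the derived sets are Peano curves and the $\alpha$-th one is the wedge. So the height is $(\alpha,k)$.
\end{proof}

\subsection{Boundaries and asymptotic cones}

Compactifying a Cayley graph by its ends always gives a fundamental group that embeds into $\pi_1(E_1)$. Two other spaces associated with a group lie at the opposite extreme.

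\begin{prop}
The following spaces have universal fundamental group:
\begin{enumerate}
\item the boundary of a one-ended hyperbolic group, if it is one-dimensional and not a circle;
\item an asymptotic cone of a finitely generated group, if it is one-dimensional and not semilocally simply connected.
\end{enumerate}
\end{prop}

\begin{proof}
The boundary in (1) is a Peano curve without cut points \cite{BeM,Swa}. So it contains a circle, and this circle is a proper closed subset. The group acts minimally and with north-south dynamics, so every nonempty open set contains a translate of the circle. Thus every point is wild. The cone in (2) is a complete, homogeneous, geodesic metric space with a wild point, so again every point is wild. In both cases, apply Theorem \ref{constr}(b) with $X$ the Menger curve.
\end{proof}

Cones as in (2) were studied by Burillo \cite{Bur}, whose examples come from Sol and from Baumslag--Solitar groups.

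\begin{nrmks}\label{rmks}
\
\begin{enumerate}
\item Every nonempty curve is the wild set of a Peano curve \cite[Theorem 1.2]{BM25}. So Theorem \ref{main}(1) identifies embeddability among the groups of Peano curves that have wild points with the existence of $\pi_1$-injective maps among nonempty curves.
\item This order is not linear. Let $Z_1$ be a figure eight, and let $Z_2$ consist of a point and a sequence of disjoint circles shrinking to it. There is no $\pi_1$-injective map $Z_1\to Z_2$, since the path components of $Z_2$ have abelian fundamental groups. There is none from $Z_2$ to $Z_1$, since $Z_2'\neq\emptyset=Z_1'$.
\item Proposition \ref{bounded} cannot be proved by showing that the sets $w^\alpha(Y)$ stabilize at a countable stage. Let $c\mapsto K_c$ map the Cantor set continuously onto the space of nonempty compact subsets of the Menger curve, and consider the curve $Z=\{(c,x): x\in K_c\}$. Paths in $Z$ stay in fibers, so $w^\alpha(Z)$ is computed fiber by fiber. Every $E_\alpha$ occurs as a fiber, so $w^{\alpha+1}(Z)\neq w^\alpha(Z)$ for all $\alpha<\omega_1$. Thus a Peano curve with wild set $Z$ has uncountable wild rank. This answers the case $n=1$ of \cite[Problem 1.3]{BM26}.
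\end{enumerate}
\end{nrmks}

We have not determined how complicated the order is beyond the locally connected case.

\begin{question}
Is embeddability of fundamental groups a complete analytic quasi-order on the class of Peano curves?
\end{question}

\end{document}
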